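# The infinite Meixner dynamics at general inverse temperature: construction and relaxation to equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the infinite particle system that governs the bulk of the Meixner process, for every inverse temperature $2\theta>0$. Its jump rates are conditionally convergent products over all particles. We prove strong existence, pathwise uniqueness and convergence of the finite systems, from initial configurations that need not have a density. We then show that each density carries exactly one translation-invariant stationary distribution, and that every translation-invariant initial distribution of that density converges to it. As an application, the Meixner process reaches local equilibrium, on average in space and time, from arbitrary initial data.

## 1. Introduction

### 1.1. The Meixner process in the bulk

Fix $\theta,\alpha,\sigma>0$ and write $\mathbb Z_\ge=\{0,1,2,\dots\}$. Kawamoto and Shibukawa [KS] introduced the Meixner process and, for $\theta\ge1/2$, connected it to the Laguerre process by gateways. After adding $(\theta-1)(j-1)$ to their $j$-th coordinate, the process consists of particles $\ell_1<\dots<\ell_N$ with $\ell_1\in\mathbb Z_\ge$ and gaps in $\theta+\mathbb Z_\ge$. Particle $j$ jumps by $+1$ and by $-1$ at the respective rates

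$$\sigma(\ell_j+\theta\alpha)\prod_{l\ne j}\Big(1+\frac{\theta}{\ell_j-\ell_l}\Big),\qquad (1+\sigma)\ell_j\prod_{l\ne j}\Big(1-\frac{\theta}{\ell_j-\ell_l}\Big).$$

Its invariant distribution is a discrete $\beta$-ensemble in the sense of [BGG], with $\beta=2\theta$.

Observe this process near the point $Nu$, where $u>0$, on the time scale $1/N$. Formally, one sees infinitely many particles $(x_j)_{j\in\mathbb Z}$ jumping by $+1$ and $-1$ at the rates

$$p\lim_{n\to\infty}\prod_{|l|\le n,\ l\ne j}\Big(1+\frac{\theta}{x_j-x_l}\Big),\qquad q\lim_{n\to\infty}\prod_{|l|\le n,\ l\ne j}\Big(1-\frac{\theta}{x_j-x_l}\Big).\tag{1.1}$$

This is the lattice counterpart of the infinite Dyson Brownian motion. For $q=0$, it is the infinite version of the $\beta$-nonintersecting Poisson walks [GS, Hu]. We ask whether (1.1) defines a Markov process, what its equilibria are, and whether it converges to them.

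### 1.2. Earlier work

For $\theta=1$, determinantal formulae are available. Gorin and Petrov [GP] obtained local limits of non-colliding walks. Esaki [Es] constructed symmetric infinite systems and proved relaxation from the configurations $a\mathbb Z$. Borodin and Gorin [BG] pointed out the difficulty of retaining the Markov property in such limits, and constructed a Feller process for walks whose speeds form a geometric progression.

In the continuum, infinite Dyson Brownian motions were constructed by Osada [Os], Katori and Tanemura [KT], and Tsai [Ts]. Tsai's method uses monotonicity and applies to $\beta\ge1$ and quantitatively regular initial data. Assiotis and Li [AL] showed that limits of finite systems remember additional parameters at infinity, and proved relaxation results for $\beta=2$. Ergodicity of the equilibrium dynamics for all $\beta$ is due to Assiotis and Suzuki [AS].

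We know of no previous construction of (1.1) for $\theta\neq1$. We also know of no classification of its translation-invariant stationary distributions, even for $\theta=1$.

### 1.3. The finite system

Our strategy is easiest to see for $N$ particles. The two products in (1.1) are, up to constants, the residues of

$$G(z)=\prod_j\Big(1+\frac{\theta}{z-x_j}\Big)$$

and of $1/G$. This description goes back to Kerov [Ke], and Huang [Hu] used it to derive a stochastic Burgers equation. Huang and Zhang [HZ] encode infinite continuous systems by meromorphic functions in a related way.

Summing the residues shows that the total rates are $pN$ and $qN$, whatever the configuration. The dynamics also preserves the coordinatewise order. Hence the total displacement between two ordered copies is a martingale.

In infinite volume, we weight this displacement by the Poisson kernel. The weighted total rates are then values of $\operatorname{Im}G$ and $\operatorname{Im}(1/G)$, which gives a closed Gronwall inequality. That inequality underlies both the construction and the ergodic theory.

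### 1.4. Main results

Throughout, $\theta>0$, $p,q\ge0$ and $p+q>0$. A *configuration* is a sequence $x=(x_j)_{j\in I}$ of real numbers, indexed by an interval $I\subset\mathbb Z$, with $x_{j+1}-x_j\in\theta+\mathbb Z_\ge$. A *state* is a pair $X=(x,G)$ with

$$G(z)=\kappa\prod_{j\in I}\frac{1+\theta/(z-x_j)}{|1+\theta/(\mathrm i-x_j)|},\qquad\kappa>0.\tag{1.2}$$

This product always converges. The constant $\kappa$ records the influence of infinitely distant particles. Let $\mathcal S$ be the set of states with $I=\mathbb Z$ and

$$\sum_{j>0}\frac1{1+|x_j|}=\sum_{j<0}\frac1{1+|x_j|}=\infty.\tag{1.3}$$

Convergence to an element of $\mathcal S$ means convergence of $\kappa$ and of each $x_j$. We set

$$r_j^+(X)=\frac1\theta\operatorname*{Res}_{z=x_j}G(z),\qquad r_j^-(X)=-\frac1\theta\operatorname*{Res}_{z=x_j-\theta}\frac1{G(z)}.$$

A jump from $b-\frac12$ to $b+\frac12$ multiplies the factor $1+\theta/(z-x_j)$ by

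$$k_b(z)=1+\frac{\theta}{(z-b-\frac12)(z-b+\frac12+\theta)}.$$

Let $\mathcal N_j^\pm$ be independent Poisson random measures on $(0,\infty)^2$ with Lebesgue intensity. A *solution* is an adapted process of states in which each particle makes finitely many jumps in bounded time, and which satisfies

$$dx_j(t)=\int\mathbf 1_{\{v\le p\,r_j^+(X_{t-})\}}\mathcal N_j^+(dt\,dv)-\int\mathbf 1_{\{v\le q\,r_j^-(X_{t-})\}}\mathcal N_j^-(dt\,dv),\tag{1.4}$$

$$\sum\frac1{1+b^2}<\infty,\qquad G_t=G_0\prod k_b^{\pm1}.\tag{1.5}$$

In (1.5), the sum and product run over all jumps up to time $t$, with $b$ the midpoint of the jump and $\pm$ its direction.

If $G_0$ is the principal value product $G^{\rm pv}(z)=\lim_n\prod_{|j|\le n}(1+\theta/(z-x_j))$, then (1.5) shows that the same holds at all times. The rates are then exactly (1.1).

**Theorem 1.1.**

1. For every initial state in $\mathcal S$, the system (1.4)–(1.5) has a pathwise unique strong solution, which is defined for all times and remains in $\mathcal S$.
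2. The solutions form a Markov process whose semigroup $P_t$ preserves $C_b(\mathcal S)$.
3. Let $u_N\to u>0$. Let $X^N_t$ be the state with particles $x_j=\ell_j(t/N)-Nu_N$ and $G=\prod_j(1+\theta/(z-x_j))$. If $X^N_0\to X_0\in\mathcal S$ after relabelling, then $X^N$ converges in law to the solution from $X_0$ with $p=\sigma u$ and $q=(1+\sigma)u$.

Let $\xi$ be the indicator function of $\bigcup_j[x_j-\theta,x_j)$. For $0<\rho<1$, let $\mathcal M_\rho$ be the set of laws of unlabelled configurations which are invariant under real translations and under which the spatial average of $\xi$ is almost surely $\rho$. The intensity of particles is then $\rho/\theta$. By Lemma 4.1 below, $G^{\rm pv}$ exists almost surely under every such law, and we take it as $G$.

**Theorem 1.2.** For every $\theta>0$ and $0<\rho<1$, there is a law $\mu_{\theta,\rho}\in\mathcal M_\rho$, not depending on $(p,q)$, with the following properties.

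1. It is the only element of $\mathcal M_\rho$ that is invariant for the dynamics (1.1).
2. For every $\nu\in\mathcal M_\rho$, we have $\nu P_t\to\mu_{\theta,\rho}$ weakly as $t\to\infty$.
3. It is ergodic under translations, and the number of particles in $[0,L]$ has variance $O(\log L)$.

No entropy, energy or mixing condition is imposed on $\nu$. We regard $\mu_{\theta,\rho}$ as the lattice analogue of the $\mathrm{Sine}_\beta$ process.

**Corollary 1.3.** Start the $N$-particle Meixner processes from arbitrary configurations. Let $U$ be uniform on a compact interval of $(0,\infty)$, let $S$ be uniform on $[0,t_0]$, and take them independent of each other and of the processes. Every limit law of $\{\ell_j(S)-NU\}_j$ is a mixture of the laws $\mu_{\theta,\rho}$, the empty configuration, and the uniformly translated packed configuration $\theta\mathbb Z$. Along a further subsequence, the local dynamics on the non-empty part converges to a mixture of stationary solutions of (1.1).

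We do not treat invariant laws that lack translation invariance, and we do not identify the mixing measure in Corollary 1.3.

### 1.5. Organisation of the paper

Section 2 collects properties of states. Section 3 proves Theorem 1.1. Section 4 estimates $G_t$ for translation-invariant initial data. Section 5 proves uniqueness of the invariant law. Section 6 proves relaxation and completes the proofs of Theorem 1.2 and Corollary 1.3.

## 2. Preliminaries on states

The letters $C,c$ denote positive constants, and the scale $R$ always exceeds a suitable constant $R_0$. We write

$$\varphi=\log G,\qquad M(R)=|G(\mathrm iR)|+|G(\mathrm iR)|^{-1},\qquad w_R(b)=\frac R{R^2+b^2}.$$

Unlabelled configurations carry the vague topology and form a compact space. The function $G$ depends continuously on the unlabelled configuration and $\kappa$.

### 2.1. Sum rules

**Lemma 2.1.** For $\operatorname{Im}z>0$, we have $-\pi\le\operatorname{Im}\varphi\le0$ and $|\varphi'|\le\pi/\operatorname{Im}z$. If $X$ is finite or belongs to $\mathcal S$, then $M(R)=o(R)$ and

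$$-\operatorname{Im}G(z)=\theta\sum_j\frac{r_j^+\operatorname{Im}z}{|z-x_j|^2},\qquad\operatorname{Im}\frac1{G(z)}=\theta\sum_j\frac{r_j^-\operatorname{Im}z}{|z+\theta-x_j|^2},\tag{2.1}$$

$$G'(z)=-\theta\sum_j\frac{r_j^+}{(z-x_j)^2},\qquad\Big(\frac1G\Big)'(z)=\theta\sum_j\frac{r_j^-}{(z+\theta-x_j)^2}.\tag{2.2}$$

*Proof.* The intervals $[x_j-\theta,x_j)$ are disjoint, so

$$\varphi(z)=\log\kappa+\int\xi(u)\Big(\frac1{z-u}+\frac u{1+u^2}\Big)du.$$

This gives the first two bounds. It also gives

$$\log|G(\mathrm iR)|=\log\kappa+\int\xi(u)\Big(\frac u{1+u^2}-\frac u{R^2+u^2}\Big)du.$$

The two half-lines contribute with opposite signs. Each contribution has modulus at most $\log R$, and under (1.3) both moduli tend to infinity. Hence $M(R)=o(R)$, which is obvious for finite states. The Pick functions $-G$ and $1/G$ therefore have no linear term in their Nevanlinna representations. These representations yield (2.1) and (2.2). ∎

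### 2.2. Compatible states

Suppose that $y_j-x_j\in\mathbb Z$ for all $j$. A *box* of $y\setminus x$ is a pair $(j,b)$ with $b\in x_j+\frac12+\mathbb Z$ and $x_j<b<y_j$. We call the states $X$ and $Y$ *compatible* if

$$d(X,Y):=\sum_{(y\setminus x)\cup(x\setminus y)}\frac1{1+b^2}<\infty\qquad\text{and}\qquad G_Y=G_X\prod_{y\setminus x}k_b\prod_{x\setminus y}k_b^{-1}.$$

Compatibility preserves (1.3), because $\sum_j|\arctan y_j-\arctan x_j|\le Cd(X,Y)$. In particular, solutions starting in $\mathcal S$ remain there.

For $|z-b|\ge R_0$, we have

$$\log k_b(z)=\frac\theta{(z-b)^2}+O(|z-b|^{-3}).\tag{2.3}$$

Consequently, when $z/R$ lies in a fixed compact subset of the upper half-plane,

$$|\varphi_Y(z)-\varphi_X(z)|\le C\sum_{(y\setminus x)\cup(x\setminus y)}\frac1{R^2+b^2}.\tag{2.4}$$

For a finite interval $\Lambda$ of labels, put $G^\Lambda(z)=G(z)/\prod_{l\in\Lambda}(1+\theta/(z-x_l))$. If $k-1,k,k+1\in\Lambda$, then

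$$r_k^+=G^\Lambda(x_k)\prod_{l\in\Lambda\setminus\{k\}}\Big(1+\frac\theta{x_k-x_l}\Big),\qquad r_k^-=\frac1{G^\Lambda(x_k-\theta)}\prod_{l\in\Lambda\setminus\{k\}}\Big(1-\frac\theta{x_k-x_l}\Big).\tag{2.5}$$

Thus the rates are continuous and non-negative. A rate vanishes exactly when the gap in the corresponding direction equals $\theta$.

**Lemma 2.2.** Let $X,Y\in\mathcal S$ be compatible, with $x\le y$.

1. Suppose that, for each $l\notin\Lambda$, the points $x_l,y_l$ lie both below $u$ or both above $u+\theta$. Then $0<G^\Lambda_X(u)\le G^\Lambda_Y(u)$.
2. If $x_k=y_k$, then $r_k^+(X)\le r_k^+(Y)$ and $r_k^-(X)\ge r_k^-(Y)$. If moreover $x_l<y_l$, then

$$r_k^+(X)\le r_k^+(Y)\,\frac{1+\theta/(y_k-x_l)}{1+\theta/(y_k-y_l)},\tag{2.6}$$

and the last ratio is less than $1$.

*Proof.* The function $s\mapsto1+\theta/(u-s)$ is positive and strictly increasing on each of $(-\infty,u)$ and $(u+\theta,\infty)$. By compatibility, $G_Y^\Lambda/G_X^\Lambda$ is the product of the ratios of these factors, which proves the first claim. The second follows by comparing the factors in (2.5). ∎

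## 3. Construction of the dynamics

### 3.1. A bound on the number of jumps

Consider an adapted jump process of states which satisfies (1.5) and starts from a finite state or from $\mathcal S$. We call it *admissible* if its intensities $\lambda_j^\pm$ obey

$$\sum_j\frac{\lambda_j^++\lambda_j^-}{R^2+x_j^2}\le K\frac{M_t(R)}R\qquad(R\ge R_0).\tag{3.1}$$

Solutions are admissible by (2.1). Let $J_R(t)$ be the sum of $(R^2+b^2)^{-1}$ over the jumps up to time $t$, and let $\tau_R=\inf\{t:J_R(t)\ge1\}$. By (1.5), $\tau_R\to\infty$ as $R\to\infty$.

**Lemma 3.1.** For an admissible process with a deterministic initial state, $M_t(R)\le CM_0(R)$ for $t\le\tau_R$, and

$$\mathbb E[J_R(t)\wedge1]\le C_0\,tM_0(R)/R.$$

If the right-hand side is at most $1/4$, then $\mathbb P(\tau_R\le t)\le e^{-R^2/2}$.

*Proof.* The first claim follows from (2.4). By (3.1), the compensator $A$ of $J_R(\cdot\wedge\tau_R)$ then satisfies $A_t\le C_0tM_0(R)/R$, which gives the second. The jumps of $R^2J_R$ are at most $1$, so $\exp\big(R^2J_R(t\wedge\tau_R)-(e-1)R^2A_t\big)$ is a supermartingale. This gives the last claim. ∎

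### 3.2. Comparison of two solutions

By (2.1), the weighted current is

$$\begin{aligned}\Psi_R(X)&:=p\sum_jr_j^+w_R(x_j+\tfrac12)-q\sum_jr_j^-w_R(x_j-\tfrac12)\\&=-\frac p\theta\operatorname{Im}G(\mathrm iR-\tfrac12)-\frac q\theta\operatorname{Im}\frac1{G(\mathrm iR+\frac12-\theta)}.\end{aligned}\tag{3.2}$$

Let $X,Y$ be solutions with compatible initial states, driven by the same Poisson measures. Let $\hat X$ be the state compatible with them whose configuration is $\hat x=x\vee y$. Define

$$V_R=V_R(X,Y)=\sum_{y\setminus x}w_R(b),\qquad B_R=\Psi_R(\hat X)-\Psi_R(X).$$

The coordinate $\hat x_j$ jumps at rates $p\tilde r_j^+$ and $q\tilde r_j^-$. If $x_j\ne y_j$, then $\tilde r_j^\pm$ are the rates of the higher of the two particles. If $x_j=y_j$, then $\tilde r_j^+$ is the larger of the two upward rates and $\tilde r_j^-$ is the smaller of the two downward rates. Put

$$D_R=p\sum_j\big(r_j^+(\hat X)-\tilde r_j^+\big)w_R(\hat x_j+\tfrac12)+q\sum_j\big(\tilde r_j^--r_j^-(\hat X)\big)w_R(\hat x_j-\tfrac12).$$

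By Lemma 2.2, every term is non-negative, and $D_R=0$ when $x\le y$.

**Lemma 3.2.** The process $V_R(t)-\int_0^t(B_R-D_R)\,ds$ is a local martingale. Let $\tau\le\tau_R^X$ be a stopping time before which $V_R\le10R$. Then $|B_R|\le CM_0^X(R)V_R/R$ before $\tau$, and

$$\mathbb EV_R(t\wedge\tau)+\mathbb E\int_0^{t\wedge\tau}D_R\,ds\le V_R(0)\exp\big(CtM_0^X(R)/R\big).\tag{3.3}$$

If $V_R(0)\le R$, one may take $\tau=\tau^X_R\wedge\tau^Y_R$.

*Proof.* The increment of $V_R$ is the signed sum of $w_R(b)$ over the jumps of $\hat x$, minus the same sum for $x$. The respective drifts are $\Psi_R(\hat X)-D_R$ and $\Psi_R(X)$.

By (2.4), $|\varphi_{\hat X}-\varphi_X|\le CV_R/R$ at the two points appearing in (3.2). Together with Lemma 3.1, this gives the bound on $B_R$. Gronwall's inequality then yields (3.3). The last assertion holds because $V_R(t)\le V_R(0)+RJ_R^X(t)+RJ_R^Y(t)$. ∎

Taking $V_R(0)=0$ and letting $R\to\infty$, we see that the order $x\le y$ is preserved. In particular, pathwise uniqueness holds.

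### 3.3. Approximation

**Proposition 3.3.** Let $X^n$ be admissible processes with a common constant $K$. Suppose that they are driven by the same Poisson measures as in (1.4), with intensities $a^n_\pm(x_j)r_j^\pm$, where $a_+^n\to p$ and $a_-^n\to q$ locally uniformly. If $X_0^n\to X_0\in\mathcal S$, then there is a strong solution $X$ from $X_0$. Moreover, $x_j^n\to x_j$ and $\kappa^n\to\kappa$ in probability, uniformly on bounded time intervals.

*Proof.* Fix $T$. Lemmas 2.1 and 3.1 give

$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb E[J^n_R(T)\wedge1]=0.\tag{3.4}$$

In particular, $J_1^n(T)\le R^2J_R^n(T)$ is tight.

If particle $j$ reaches the level $A$, then so does every particle $l\ge j$. In that case

$$J_1^n(T)\ge c\sum_{l\ge j}\big(\arctan A-\arctan x_l^n(0)\big)_+.$$

By (1.3), this is arbitrarily large when $A$ and $n$ are large. The same argument applies on the left. Hence the range of particle $j$ is tight, and so is its number of jumps. Its maximal intensity is tight by (3.1) and Lemma 3.1. Thus the finite set of Poisson atoms used by each particle is tight.

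Take two subsequences. After a further extraction, the Poisson measures and both families of used atoms converge jointly in law, and we realise this convergence almost surely. Each limit family defines a path of configurations. Fatou's lemma gives the summability in (1.5), and we define $G_t$ by (1.5).

We next check that $G^n$ converges to $G$. Jumps with $|b|>R$ change $\log G$ on $\{|z|\le R/2\}$ by at most $CJ^n_R(T)$, which is negligible by (3.4). Jumps with $|b|\le R$ involve a tight range of labels. Indeed, particles keep their order, and each particle entering $[-R-1,R+1]$ contributes at least $c/R^2$ to $J_R^n$. Therefore the states converge, and by (2.5) so do the rates just before each Poisson atom.

The future of the Poisson measures is independent of their past and of the atoms used so far, and this property passes to weak limits. Hence the limit rates are predictable in a filtration for which the $\mathcal N_j^\pm$ are Poisson. Almost surely, no atom has its mark equal to the current rate. The rule (1.4) therefore passes to the limit.

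Both limits are solutions, so they coincide by pathwise uniqueness. A sequence in a Polish space converges in probability if every pair of subsequences has a joint weak subsequential limit on the diagonal [GK, Lemma 1.1]. This gives convergence in probability on the original space, and the limit is adapted to the Poisson measures. ∎

### 3.4. Proof of Theorem 1.1

Keep only the particles with $|j|\le n$, and keep the value of $\kappa$. The resulting finite system has constant total rate and is admissible. Proposition 3.3 gives existence, and uniqueness was shown after Lemma 3.2.

Applied to solutions, Proposition 3.3 shows that $(t,X)\mapsto P_tF(X)$ is jointly continuous for $F\in C_b(\mathcal S)$. The Markov property follows from pathwise uniqueness.

For the Meixner process, we have

$$a^N_+(x)=\sigma\Big(u_N+\frac{x+\theta\alpha}N\Big),\qquad a^N_-(x)=(1+\sigma)\Big(u_N+\frac xN\Big).$$

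Since $\sum_jr_j^\pm=N$, we have $\sum_j|x_j|r_j^\pm/(N(R^2+x_j^2))\le1/(2R)$. Together with (2.1) and $M\ge2$, this gives (3.1) uniformly in $N$. Proposition 3.3 now proves the last assertion. ∎

**Lemma 3.4.** The semigroups associated with different pairs $(p,q)$ commute.

*Proof.* For a finite system, the generator is a linear combination of an upward and a downward operator, both bounded. Up to additive constants, the Pieri rule identifies them with multiplication by $\sum z_j$ and by $\sum z_j^{-1}$ in the basis of Jack Laurent polynomials normalised at $(1,\dots,1)$; see [Ma, Chapter VI]. Hence they commute. Proposition 3.3, applied on two consecutive time intervals, transfers the commutation to $\mathcal S$. ∎

The dynamics commutes with translations, and its law is unaffected by shifting the labels. We may therefore let $P_t$ act on unlabelled states.

## 4. Translation-invariant initial data

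Fix $0<\rho<1$ and put $\gamma=-\mathrm i\pi\rho$.

### 4.1. Principal values

**Lemma 4.1.** Let $\nu\in\mathcal M_\rho$. Almost surely, $G^{\rm pv}$ exists and defines a state in $\mathcal S$. For this state, $\varphi(\mathrm iR)\to\gamma$ in probability as $R\to\infty$. Furthermore,

$$m(R):=|\operatorname{Im}G(\mathrm iR)|+|\operatorname{Im}(1/G(\mathrm iR))|\quad\text{satisfies}\quad\mathbb E\,m(R)=2\sin\pi\rho,\tag{4.1}$$

and $\nu P_t\in\mathcal M_\rho$ for all $t$.

*Proof.* We have $x_j/j\to\theta/\rho$, which gives (1.3). Cotlar's theorem [Co] states that, for a bounded stationary process $\xi$, the integral $\int_{1<|u|<A}\xi(u)\,du/u$ converges almost surely and in $L^2$ as $A\to\infty$. Since $x_n/|x_{-n}|\to1$, the product $G^{\rm pv}$ exists and

$$\varphi(z)=\mathrm{p.v.}\int\frac{\xi(u)}{z-u}\,du.$$

Let $\Sigma$ be the spectral measure of $\xi-\rho$. It has no atom at $0$. The real and imaginary parts of $\varphi(\mathrm iR)-\gamma$ both have second moment

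$$\pi^2\int e^{-2R|k|}\,\Sigma(dk),\tag{4.2}$$

which tends to zero.

By (2.1), $m(R)$ is the Poisson integral of a stationary positive measure. Its mean does not depend on $R$, and by the ergodic theorem it equals the mean of $\lim_Rm(R)$. This proves (4.1). Finally, $G_t(\mathrm iR)/G_0(\mathrm iR)\to1$ by (2.4), so the density is conserved. ∎

In particular, the mean number of jumps per unit length and unit time is finite and bounded uniformly in time.

### 4.2. An estimate along characteristics

We use the method of characteristics, as in [Hu], one scale at a time.

**Lemma 4.2.** For $\nu\in\mathcal M_\rho$,

$$\lim_{R\to\infty}\sup_{t\ge0}\mathbb E\big[|\varphi_t(\mathrm iR)-\gamma|^2\wedge1\big]=0.$$

If $\nu$ is invariant, the expectation is at most $C/R^2$.

*Proof.* Put $v(\varphi)=pe^{\varphi}-qe^{-\varphi}$ and $v_0=v(\gamma)$. Then $a:=-\operatorname{Im}v_0/8$ is positive. Let $\Delta_L$ be the disc with centre $-Lv_0$ and radius $aL$, and let $k\Delta_L$ be the concentric disc of radius $kaL$. Set

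$$\delta(t,L)=\sup_{z\in\Delta_L}|\varphi_t(z)-\gamma|.$$

We claim that there is a small $\varepsilon>0$ with the following property. If $L$ is large, $s\le\varepsilon L$, and the initial state is deterministic with $\delta(0,L)\le\varepsilon$, then

$$\delta(s,L-s)\wedge1\le\delta(0,L)+Z,\qquad\mathbb EZ^2\le C/L^2.\tag{4.3}$$

By the bound on $\varphi'$ and (2.4), $|\varphi_t|$ is bounded on $4\Delta_L$ and at $\mathrm iL$ up to time $\tau_L$. The bound does not depend on $\varepsilon$. For small $\varepsilon$, Lemma 3.1 gives $\mathbb P(\tau_L\le s)\le e^{-L^2/2}$.

Before $\tau_L$, formulae (2.1)–(2.3) show that the drift of $\varphi_t(z)$, for $z\in4\Delta_L$, is

$$\sum_j\big(p\,r_j^+\log k_{x_j+1/2}-q\,r_j^-\log k_{x_j-1/2}\big)=-v(\varphi_t)\varphi_t'+O(L^{-2}).$$

Its predictable quadratic variation grows at rate $O(L^{-3})$. Thus

$$\varphi_t=\varphi_0-\int_0^tv(\varphi_r)\varphi_r'\,dr+E_t,$$

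with $E_t$ holomorphic. Doob's inequality and Cauchy's estimates give

$$Z_0:=\sup_{t\le s\wedge\tau_L}\ \sup_{3\Delta_L}\big(|E_t|+L|E_t'|\big),\qquad\mathbb EZ_0^2\le C/L^2.$$

Suppose that $\tau_L>s$ and $Z_0\le\varepsilon$. Given $z\in\Delta_{L-s}$, solve $\dot z_t=v(\varphi_t(z_t))$ pathwise, backwards from $z_s=z$. The speed is bounded, so for small $\varepsilon$ the path stays in $3\Delta_L$, and $z_0$ lies within $C\varepsilon L$ of $\Delta_L$. Since $\frac d{dt}(\varphi_t-E_t)(z_t)=-vE_t'(z_t)$, we have

$$|\varphi_t(z_t)-\varphi_0(z_0)|\le CZ_0\qquad(t\le s).$$

It follows that $|\varphi_t(z_t)-\gamma|\le C\varepsilon$, and hence $|\dot z_t-v_0|\le a$ if $\varepsilon$ is small. Therefore $|z_0+Lv_0|\le a(L-s)+as$, that is, $z_0\in\Delta_L$. This proves (4.3) with $Z=(C+\varepsilon^{-1})Z_0+\mathbf 1_{\{\tau_L\le s\}}$.

Now iterate (4.3) over geometrically spaced scales, using the Markov property. We obtain

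$$\|\delta(t,L)\wedge\varepsilon\|_2\le\|\delta(0,L+t)\wedge\varepsilon\|_2+C/L.$$

By Lemma 4.1 and Vitali's theorem, the first term on the right tends to zero as $L+t\to\infty$. By translation invariance, $\varphi_t(8\mathrm iaL)$ has the same law as $\varphi_t(-Lv_0)$. This proves the first assertion. For the second, let $t\to\infty$. ∎

**Corollary 4.3.** Let $\nu\in\mathcal M_\rho$.

1. The laws $\nu P_t$ on states are tight. Each limit point belongs to $\mathcal M_\rho$ and has $G=G^{\rm pv}$.
2. If $\nu$ is invariant, the number of particles in $[0,L]$ has variance at most $C\log(2+L)$.

*Proof.* Lemma 4.2 and the bound on $\varphi'$ show that $\log\kappa_t$ is tight. Under any limit point, $\varphi(\mathrm iR)\to\gamma$ in probability. The imaginary part identifies the density, and the real part shows that the constant $G/G^{\rm pv}$ equals $1$.

If $\nu$ is invariant, then (4.2) is at most $C/R^2$, because $\operatorname{Im}\varphi$ is bounded. Hence $\Sigma([-k,k])\le Ck^2$, and

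$$\operatorname{Var}\int_0^L\xi(u)\,du\le\int\min(L^2,4k^{-2})\,\Sigma(dk)\le C\log(2+L).$$

The number of particles differs from $\theta^{-1}\int_0^L\xi$ by at most $2$. ∎

## 5. Uniqueness of the invariant distribution

Let $\nu,\nu'\in\mathcal M_\rho$ be invariant. Reflection of the line exchanges $p$ and $q$, so we may assume that $p>0$.

The proof has two steps. The first is modelled on Liggett's coupling for the exclusion process [Li], and makes corresponding particles differ by $0$ or $1$. The second shows that this difference cannot vary with the label.

For a state $X$, let $X^{[j]}$ be its translate by $-x_j$, relabelled so that $j$ becomes $0$. Let $\nu^0$ denote the Palm distribution of $\nu$.

### 5.1. A coupling with bounded difference

**Lemma 5.1.** There is a translation-invariant law of pairs $(X,h)$, with $h_j\in\{0,1\}$, such that $x$ has law $\nu$ and $y=x+h$ has law $\nu'$.

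*Proof.* Sample $X_0$ and $Y_0$ independently from $\nu$ and $\nu'$. In each, give the label $0$ to the first particle to the right of the origin. Translate $Y_0$ by less than $1$ so that $y_0-x_0\in\mathbb Z$.

Put $n_x(u)=\max\{j:x_j\le u\}$. At time zero, Corollary 4.3 gives

$$\mathbb E[V_L(X,Y)+V_L(Y,X)]\le C\int\mathbb E|n_x(u)-n_y(u)|\,w_L(u)\,du\le C\sqrt{\log L}.\tag{5.1}$$

In particular, $d(X_0,Y_0)<\infty$. Both states are principal value states, so they are compatible. Run them with the same Poisson measures.

Set $H=L^{1/8}$ and $T=L^{1/2}$. Let $\tau=\tau_L^X\wedge\tau_L^Y$ if initially $M^X(L),M^Y(L)\le3$ and $V_L(X,Y)+V_L(Y,X)\le L$. Otherwise let $\tau=0$. Then $\mathbb P(\tau\le T)\to0$ as $L\to\infty$.

For $m\in\mathbb Z$, the translate $Y-m$ is a solution, and $V_L(X,Y-m)\le V_L(X,Y)+C|m|$. Write $D_L^{(m)}$ for the term $D_L$ of the pair $(X,Y-m)$. Summing (3.3) over $m$, we obtain

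$$\sum_{|m|\le H+1}\mathbb E\int_0^{T\wedge\tau}D_L^{(m)}\,dt\le CH^2.\tag{5.2}$$

Define a measure on pairs of states by

$$Q_L=\frac\theta{\rho LT}\,\mathbb E\int_0^{T\wedge\tau}\sum_{j:\ x_j\in[0,L],\ |y_j-x_j|\le H}\delta_{(X_t^{[j]},\,Y_t^{[j]})}\,dt.$$

By invariance, its marginals are dominated by $\nu^0$ and $(1+CH/L)\nu'^0$.

The number of $j$ with $x_j\in[0,L]$ and $|y_j-x_j|>H$ is at most $CL(V_L(X,Y)+V_L(Y,X))/H$. Before $\tau$, its mean is $o(L)$ by (3.3) and (5.1). Hence the mass of $Q_L$ tends to $1$, and the set of labels counted differs from an interval by $o(L)$ in mean. Along a subsequence, $Q_L$ therefore converges to a coupling $Q$ of $\nu^0$ and $\nu'^0$ which is invariant under the simultaneous shift of labels.

For $n\ge1$, let $E_n$ be the event $|(y_n-y_0)-(x_n-x_0)|\ge2$. We show that $Q(E_n)=0$. Fix a compact set $\mathcal K\subset\mathcal S^2$, and consider a label $j$ counted in $Q_L(E_n\cap\mathcal K)$. The constants below may depend on $n$ and $\mathcal K$.

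Choose $m=y_j-x_j\pm1$ strictly between $y_j-x_j$ and $y_{j+n}-x_{j+n}$. Put $\hat x=x\vee(y-m)$. The configurations $x$ and $y-m$ are in strictly opposite order at the labels $j$ and $j+n$. Consequently, there is $k\in[j,j+n)$ with $\hat x_{k+1}-\hat x_k\ge\theta+1$. Otherwise $\hat x_{j+n}=\hat x_j+n\theta$, and the configuration attaining the maximum at $j$ would also attain it at $j+n$.

We first bound $r_k^+(\hat X)$ from below. The points $\hat x_j,\dots,\hat x_{j+n}$ lie in $[x_j,x_j+A]$ for a constant $A$. Take $\Lambda=[j-1,j+n']$, where $n'>n$ and $\theta n'>A+2\theta$. Lemma 2.2 and compactness give

$$G^\Lambda_{\hat X}(\hat x_k)\ge G^\Lambda_X(\hat x_k)\ge c.$$

Each remaining factor of $r_k^+(\hat X)$ in (2.5) is at least $1/(1+\theta)$. Thus $r_k^+(\hat X)\ge c$.

Each of $x$ and $y-m$ lies at least one unit below $\hat x$ at one of the labels $j$ and $j+n$. Applying (2.6) to whichever of them agrees with $\hat x$ at $k$, we get $\tilde r_k^+\le(1-c)r_k^+(\hat X)$. The $k$-th term of $D_L^{(m)}$ is therefore at least $c/L$.

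Each pair $(m,k)$ arises from at most $n$ labels $j$. Hence (5.2) gives $Q_L(E_n\cap\mathcal K)\le CH^2/T\to0$. The measures $Q_L$ are tight, and $E_n$ is open and closed, so $Q(E_n)=0$.

By shift invariance, the sequence $y_j-x_j$ takes at most two adjacent values under $Q$. Subtracting its minimum gives a stationary sequence $h_j\in\{0,1\}$. Palm inversion produces a translation-invariant law of $(X,h)$ with first marginal $\nu$. The configuration $x+h$ is translation invariant with Palm distribution $\nu'^0$, so its law is $\nu'$. ∎

### 5.2. The remaining difference is constant

**Proposition 5.2.** We have $\nu=\nu'$.

*Proof.* Run the coupled dynamics from the law in Lemma 5.1. The inequalities $x\le y\le x+1$ are preserved. The state $Y$ is a continuous function of $(X,h)$, so the coupled semigroup preserves bounded continuous functions by Proposition 3.3. Taking a limit of time averages, we may assume that the law of $(X,h)$ is also invariant in time.

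The measure $\mathfrak m=\sum_jh_j\delta_{x_j+1/2}$ is stationary and has uniformly bounded mass in unit intervals. We have $V_L=\int w_L\,d\mathfrak m$. By the ergodic theorem,

$$W_L:=V_L-V_{2L}\to0\qquad\text{boundedly and almost surely.}$$

Let $\Gamma_L$ be $L$ times the maximum of $|\varphi_Y-\varphi_X|$ over the four points occurring in (3.2) for $R=L$ and $R=2L$. Since $\int(\mathrm i-u)^{-2}du=0$, formula (2.3) and the ergodic theorem show that $\Gamma_L\to0$ boundedly and almost surely.

The variables $\sup_{t\le L}M_t(L)$ are tight. Indeed, $M_t(L)\le K^\pi M_t(KL)$ by Lemma 2.1, whilst $\limsup_L\mathbb P(\tau_{KL}\le L)\le C/K$ by Lemma 3.1. Stationarity in time now gives

$$\int_0^L(|B_L|+|B_{2L}|)\,dt\le C\sup_{t\le L}M_t(L)\cdot\frac1L\int_0^L\Gamma_L(t)\,dt\to0$$

in probability.

Since $x\le y$, Lemma 3.2 shows that

$$W_L(t)-W_L(0)-\int_0^t(B_L-B_{2L})\,ds$$

is a local martingale. Stop it when $\int_0^t(|B_L|+|B_{2L}|)\,ds$ reaches $1$. This happens before time $L$ with probability tending to zero. The stopped martingale is bounded uniformly in $L$, and its value at time $L$ tends to zero in probability. Hence its predictable quadratic variation at time $L$ tends to zero in mean.

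If $h_j=0$, a box is created at $x_j+\frac12$ at the rate $\omega_j:=p(r_j^+(Y)-r_j^+(X))\ge0$. Put $\omega_j=0$ if $h_j=1$. Since $w_L-w_{2L}\ge c/L$ on $[0,L+1]$, we conclude that

$$\frac1{L^2}\int_0^L\sum_{x_j\in[0,L]}(\omega_j\wedge1)\,dt\to0$$

in probability. This variable is bounded, and its mean does not depend on $L$. Thus all $\omega_j$ vanish almost surely.

If $h_j=0$ and $h_{j+1}=1$, then $r_j^+(Y)>0$, and (2.6) gives $\omega_j>0$. So $h$ is non-increasing, and translation invariance forces it to be constant. Therefore $\nu=\nu'$. ∎

## 6. Relaxation to equilibrium

Fix $\nu\in\mathcal M_\rho$. Let $F$ be a smooth function of finitely many sums $\sum_jf(x_j)$, with $f\in C_c^\infty(\mathbb R)$. There is $A$ such that $|F(X)-F(Y)|$ is at most $C$ times the number of boxes of $(y\setminus x)\cup(x\setminus y)$ in $[-A,A]$.

Write $F_s=P_sF$. For a possible jump $e$, let $\lambda_e$ be its rate, $b_e$ its midpoint, and $\nabla_eF_s$ the resulting increment of $F_s$.

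We shall show that the derivative of $\nu P_tF$ tends to zero. Otherwise, each dyadic range of times before $t$ would contribute a fixed amount to the variance of the bounded variable $F(X_t)$. This logarithmic divergence is in the spirit of the Mermin–Wagner argument.

### 6.1. The influence of one jump

**Lemma 6.1.** Under $\nu P_t$, we have $\mathbb E\sum_e\lambda_e|\nabla_eF_s|\le C$ for all $s,t$. For every $\varepsilon>0$, there are $K$ and $s_0$ such that

$$\mathbb E\sum_{|b_e|>Ks}\lambda_e|\nabla_eF_s|\le\varepsilon\qquad(s\ge s_0,\ t\ge0).$$

*Proof.* Couple two solutions which initially differ by one box, located at $0$. Let $\mathcal Z(s)$ be the number of boxes between them at time $s$. Then $RV_R(0)=1$, and $RV_R(s)\uparrow\mathcal Z(s)$ as $R\to\infty$. Since $M(R)=o(R)$, inequality (3.3) and Fatou's lemma give $\mathbb E\mathcal Z(s)\le1$.

Suppose next that $M_0(R)\le3e^\pi$ and $s\le cR$. Let $\tau$ be the minimum of the two stopping times $\tau_R$. Since $D_R=0$, Lemma 3.2 gives $\mathbb E[RV_R(s\wedge\tau)]\ge1-Cs/R$. Moreover, $RV_R(\tau)\le CR^2$ and $\mathbb P(\tau\le s)\le2e^{-R^2/2}$. The mean number of boxes outside $[-R,R]$ at time $s$ is therefore at most

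$$2\,\mathbb E[\mathcal Z(s)-RV_R(s)]\le C\big(s/R+R^2e^{-R^2/2}\big).\tag{6.1}$$

Let $F_s^v$ be the translate of $F_s$ by $v$. Translation invariance gives

$$\mathbb E\sum_{|b_e|>R+A}\lambda_e|\nabla_eF_s|=\frac1R\,\mathbb E\sum_{b_e\in[0,R]}\lambda_e\int_{|v-b_e|>R+A}|\nabla_eF^v_s|\,dv.\tag{6.2}$$

The integral over all $v$ is at most $C\,\mathbb E\mathcal Z(s)\le C$. Also $R^{-1}\sum_{b_e\in[0,R]}\lambda_e\le Cm(R)$ by (2.1). Hence (4.1) and the unrestricted version of (6.2) prove the first assertion.

If $M(R)\le3$, then by Lemma 2.1 the estimate (6.1) applies around every $b_e\in[0,R]$. Thus (6.2) is at most

$$C\big(s/R+R^2e^{-R^2/2}+\mathbb E[m(R);\,M(R)>3]\big).$$

By Lemma 4.2, $\mathbb E[m(R);\,M(R)\le3]\to2\sin\pi\rho$ uniformly in $t$. By (4.1), the last term therefore tends to zero uniformly in $t$. Take $R=Ks-A$, with first $K$ and then $s_0$ large. ∎

The next lemma says that infinitely distant jumps produce no additional drift.

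**Lemma 6.2.** For all $s,T\ge0$,

$$\mathbb EF_s(X_T)-\mathbb EF_s(X_0)=\int_0^T\mathbb E\sum_e\lambda_e\nabla_eF_s(X_t)\,dt.$$

*Proof.* By Lemma 6.1, the sum of the absolute jumps of $t\mapsto F_s(X_t)$ on $[0,T]$ is integrable. It suffices to show that the total increment of this path equals the sum of its jumps.

Let $X,Y$ be compatible with $d=d(X,Y)\le1$. If $R\ge A$ and $C_0sM(R)/R\le1/4$ for both states, Lemmas 3.1 and 3.2 give

$$|F_s(X)-F_s(Y)|\le C\big(R^2d+e^{-R^2/2}\big).$$

Almost surely, $\sup_{t\le T}M_t(R)=o(R)$. Taking $R=d^{-1/20}$ for small $d$, we obtain a finite random constant $C'$ with

$$|F_s(X_t)-F_s(X_{t'})|\le C'\,|J_1(t)-J_1(t')|^{9/10}\qquad(t,t'\le T).\tag{6.3}$$

Divide $[0,T]$ into $n$ equal intervals, and call a jump *near* if $|b|\le R:=n^{1/3}$. On $\{M_0(R)\le3\}$, near jumps occur at total rate at most $CR$ before $\tau_R$. Hence, with probability tending to $1$, no interval contains two of them.

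The other jumps contribute to $J_1(T)$ an amount $J'$ with $\mathbb EJ'\le C/R$. By (6.3) and Hölder's inequality, the total increment differs from the sum over near jumps by at most $CC'n^{1/10}(J')^{9/10}$. This tends to zero in probability. ∎

### 6.2. Proof of Theorem 1.2

Put $\psi(t)=\nu P_tF$. By Lemmas 6.1 and 6.2, $\psi$ is Lipschitz. By Fubini's theorem, for almost every $t$ we have

$$\psi'(t)=\mathbb E\sum_e\lambda_e\nabla_eF_s(X_{t-s})\qquad\text{for almost every }s\in(0,t).$$

Fix $\varepsilon>0$, and take $K,s_0$ from Lemma 6.1. The mean total rate in $[-Ks,Ks]$ is at most $CKs$. The Cauchy–Schwarz inequality therefore gives, for almost every $s\in(s_0,t)$,

$$\frac{(|\psi'(t)|-\varepsilon)_+^2}{CKs}\le\mathbb E\sum_e\lambda_e\big(\nabla_eF_s(X_{t-s})\big)^2.$$

The integral of the right-hand side over $s\in(0,t)$ is the mean sum of squared jumps of the martingale $r\mapsto F_{t-r}(X_r)$. It is at most $\|F\|_\infty^2$. Hence

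$$(|\psi'(t)|-\varepsilon)_+^2\log(t/s_0)\le CK\|F\|_\infty^2.$$

It follows that $\psi(t+s)-\psi(t)\to0$ as $t\to\infty$, for each fixed $s$.

By Corollary 4.3, the family $\nu P_t$ has limit points as $t\to\infty$, and all of them lie in $\mathcal M_\rho$. Since $P_sF$ is continuous, each limit point $\lambda$ satisfies $\lambda P_sF=\lambda F$ for all $s$ and $F$. Thus $\lambda$ is invariant. Proposition 5.2 shows that there is only one such law, which we call $\mu_{\theta,\rho}$. This proves assertions 1 and 2.

Let $P'$ be the semigroup for another pair $(p',q')$. By Lemma 3.4, $\mu_{\theta,\rho}P'_s$ is $P$-invariant and belongs to $\mathcal M_\rho$. Hence it equals $\mu_{\theta,\rho}$, and the law does not depend on $(p,q)$.

The variance bound is Corollary 4.3. It remains to prove ergodicity. If $\lambda\in\mathcal M_\rho$ is ergodic, then so is $\lambda P_t$. Indeed, its Palm distribution is a shift-equivariant image of the product of $\lambda^0$ with the i.i.d. Poisson measures. By uniqueness of the ergodic decomposition, the map $\lambda\mapsto\lambda P_t$ preserves the decomposing measure of $\mu_{\theta,\rho}$. Since $\lambda P_t\to\mu_{\theta,\rho}$ for every $\lambda$, that measure is a point mass. ∎

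### 6.3. Application to the Meixner process

*Proof of Corollary 1.3.* For a configuration of $N$ particles with $G=\prod_j(1+\theta/(z-\ell_j))$, we have $|\varphi(z)|\le\theta N/\operatorname{Im}z$. The function

$$\operatorname{Re}(\mathrm iG)^{1/2}+\operatorname{Re}(\mathrm iG)^{-1/2}$$

is positive and harmonic in the upper half-plane, and is comparable to $|G|^{1/2}+|G|^{-1/2}$. By the Poisson representation, its mean at $NU+\mathrm i$ is at most a constant times its value at $\mathrm i(N+1)$, and that value is bounded. Thus $\log\kappa$ is tight for the state seen from $NU$ at time $S$.

Let $(U,X)$ be a limit in law, and let $\lambda_u$ be the conditional law of $X$ given $U=u$. Shifting $U$ or $S$ by $O(1/N)$ changes its law by $O(1/N)$ in total variation. The shift of $U$ shows that $\lambda_u$ is translation invariant. By the ergodic theorem, $X$ is then either empty or in $\mathcal S$.

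On $\mathcal S$, Theorem 1.1 gives convergence of the local dynamics, with $(p,q)=(\sigma u,(1+\sigma)u)$. The shift of $S$, tested against non-negative continuous functions, gives $(\lambda_u|_{\mathcal S})P_t\le\lambda_u$. The measure on the left is carried by $\mathcal S$ and has mass $\lambda_u(\mathcal S)$. Hence $\lambda_u|_{\mathcal S}$ is invariant.

The density $\rho$ and the constant $\chi=G/G^{\rm pv}$ are unchanged by translations and by the dynamics. Given their values, the configuration evolves by (1.1) with parameters $(p\chi,q/\chi)$. If $\rho=1$, it is packed and does not move. If $\rho<1$, its law is $\mu_{\theta,\rho}$ by Theorem 1.2. ∎
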